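\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp spectral multipliers without doubling]
{Sharp spectral multipliers via resolvent type estimates without the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 42B20, 47F05, 58J50.}
\keywords{Spectral multipliers, non-homogeneous spaces, finite propagation speed, weak type estimates, manifolds with ends.}

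\begin{abstract}
Chen, Sikora and Yan showed that finite propagation speed and a resolvent type estimate give $L^p$ bounds for compactly supported spectral multipliers on general metric measure spaces. We prove their theorem with optimal exponents, for every $p$. We also show that the same assumptions imply a H\"ormander type theorem, including the weak type $(1,1)$ estimate, with no doubling condition of any kind. On $m$-dimensional connected sums of products $\R^{n_i}\times Y_i$, with parabolic ends allowed, we prove the uniform bounds which they conjectured and obtain H\"ormander's theorem with the sharp order $s>m/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a non-negative self-adjoint operator on $L^2(X,\mu)$. Spectral multiplier theory asks how smooth a bounded function $F$ must be for $F(L)$ to act on $L^p(X)$. The model is H\"ormander's theorem \cite{Hor} for the Laplacian on $\R^n$. It extends to operators with Gaussian heat kernel bounds on doubling spaces of dimension $n$, where $s>n/2$ derivatives in $L^\infty$ are enough, see \cite{He, DOS, COSY}.

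Much less is known without the doubling condition. Throughout, $(X,d)$ is a separable metric space and $\mu$ is a Borel measure for which the volume $V_r(x)=V(x,r)=\mu(B(x,r))$ of every open ball is positive and finite. Chen, Sikora and Yan \cite{CSY} considered operators which have the finite propagation speed property, recalled in Section~\ref{sec2}, and satisfy
\begin{equation}\label{R}\tag{$R_{\sigma,\kappa}$}
\|V_t^{1/2}(I+t^2L)^{-\sigma}\|_{2\to\infty}\le C(1+t^2)^\kappa,\qquad t>0,
\end{equation}
for some $\sigma>0$ and $\kappa\ge0$. Their main theorem states that
\begin{align*}
\|e^{i\xi tL}e^{-tL}\|_{1\to1}&\le C(1+\xi^2)^{\sigma+\kappa+1/4}(1+t)^\kappa,\\
\|F(tL)\|_{p\to p}&\le C(1+t)^\kappa\|F\|_{H^s},\qquad s>2\sigma+2\kappa+1,
\end{align*}
for $1\le p\le\infty$ and $\supp F\subset[-1,1]$.

This leaves three questions. {\it The first} is to find the best exponents. {\it The second} is whether the same assumptions control singular multipliers, such as $L^{i\xi}$ when $\kappa=0$. {\it The third} concerns the manifolds with ends $\R^m\sharp(\R^n\times\mathbb S^{m-n})$, $2<n\le m$, studied in \cite{GS}. There \eqref{R} holds with $\sigma>m/4$ and $\kappa=(m-n)/4$, and it is conjectured in \cite[Remark 5.4]{CSY} that the multiplier estimates hold with $\kappa=0$. We answer all three questions.

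We write $B^s_{\infty,1}$, $C^s$ and $W^{s,q}$ for the Besov, H\"older--Zygmund and Sobolev spaces on $\R$, with $W^{s,\infty}=C^s$ and $W^{s,2}=H^s$. Fix a non-zero $\psi\in C_c^\infty(0,\infty)$ and put
$$
\|F\|_{s,\kappa}=\sup_{t>0}\,(1+t)^\kappa\|\psi F(\cdot/t)\|_{C^s}.
$$
Different choices of $\psi$ give equivalent norms, and $\|F\|_{s,0}$ is the usual H\"ormander norm. For $1\le p\le\infty$ we set $\theta=|2/p-1|$. Our main result is the following.

\begin{theorem}\label{thm1}
Suppose that $L$ has the finite propagation speed property and satisfies \eqref{R}. Let $1\le p\le\infty$. Then

i) For all $t>0$ and $\xi\in\R$,
$$
\|e^{i\xi tL}e^{-tL}\|_{p\to p}\le C(1+\xi^2)^{\theta(\sigma+\kappa)}(1+t)^{\theta\kappa}.
$$

ii) If $\supp F\subset[-1,1]$, then for all $t>0$
$$
\|F(tL)\|_{p\to p}\le C(1+t)^{\theta\kappa}\|F\|_{B^{2\theta(\sigma+\kappa)}_{\infty,1}}.
$$
The Besov norm may be replaced by $\|F\|_{W^{s,q}}$ whenever $s>2\theta(\sigma+\kappa)+1/q$. In particular $H^s$ with $s>2\sigma+2\kappa+1/2$ is enough for all $p$.

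iii) If $s>2\sigma+2\kappa$ and $F(0)=0$, then
$$
\|F(L)\|_{L^1\to L^{1,\infty}}\le C\|F\|_{s,\kappa}.
$$
Consequently $F(L)$ is bounded on $L^p(X)$ for $1<p<\infty$ if $\|F\|_{s,\kappa}<\infty$.
\end{theorem}

When $\kappa=0$ the condition $F(0)=0$ is no restriction, since a constant can be subtracted from $F$. Thus $(R_{\sigma,0})$ and finite propagation speed alone give H\"ormander's theorem. None of the exponents above can be lowered.

\begin{theorem}\label{thm2}
For every $\sigma>1/4$ and $\kappa\ge0$ there are a space $(X,d,\mu)$ and an operator $L$ which satisfy the assumptions of Theorem~\ref{thm1} and have the following properties, for all $1\le p,q\le\infty$, $s>0$ and $\beta,\gamma\ge0$.

i) If $\|e^{i\xi tL}e^{-tL}\|_{p\to p}\le C(1+\xi^2)^\beta(1+t)^\gamma$ for all $t$ and $\xi$, then $\beta\ge\theta(\sigma+\kappa)$ and $\gamma\ge\theta\kappa$.

ii) If $\|F(tL)\|_{p\to p}\le C(1+t)^\gamma\|F\|_{W^{s,q}}$ for all $t$ and all $F\in C_c^\infty(0,1)$, then $s\ge2\theta(\sigma+\kappa)+1/q$ and $\gamma\ge\theta\kappa$.

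iii) If $\|F(L)\|_{L^1\to L^{1,\infty}}\le C\|F\|_{s,\gamma}$ for all $F\in C_c^\infty(0,\infty)$, then $s\ge2\sigma+2\kappa$ and $\gamma\ge\kappa$.
\end{theorem}

We do not discuss optimality for $\sigma\le1/4$. That range does not occur for second order elliptic operators, for which \eqref{R} forces $\sigma>n/4$ in dimension $n$.

On manifolds with ends one can do better than \eqref{R} suggests. Let $M_i=\R^{n_i}\times Y_i$, $i=1,\dots,\ell$, where $1\le n_i\le m$ and $Y_i$ is a closed connected Riemannian manifold of dimension $m-n_i$. We write $M=M_1\sharp\cdots\sharp M_\ell$ if $M$ is a complete connected Riemannian manifold which, outside a compact set, is isometric to the disjoint union of the exteriors of compact sets in the $M_i$. Let $\Delta\ge0$ be its Laplace--Beltrami operator.

\begin{theorem}\label{thm3}
Let $M=M_1\sharp\cdots\sharp M_\ell$ be as above.

i) All conclusions of Theorem~\ref{thm1} hold for $\Delta$ with $\kappa=0$ and $\sigma=m/4$. In particular, for all $t>0$, $\xi\in\R$ and $\supp F\subset[-1,1]$,
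$$
\|e^{i\xi t\Delta}e^{-t\Delta}\|_{1\to1}\le C(1+\xi^2)^{m/4},\qquad
\|F(t\Delta)\|_{1\to1}\le C\|F\|_{B^{m/2}_{\infty,1}}.
$$
Moreover, every bounded $F$ with $\|F\|_{s,0}<\infty$ for some $s>m/2$ defines an operator $F(\Delta)$ of weak type $(1,1)$.

ii) There is $t_0>0$ such that for $s>\frac12\max_i n_i$ and all even $G$ supported in $[-1,1]$,
$$
\sup_{t\ge t_0}\|G(t\sqrt\Delta)\|_{1\to1}\le C\|G\|_{H^s}.
$$
\end{theorem}

Part i) proves the conjecture of \cite{CSY} with better exponents than were conjectured, and the order $m/2$ is sharp, see Remark~\ref{rem}. The closest earlier result is due to Chen, Li and Yan \cite{CLY}. On $\R^m\sharp(\R^n\times\mathbb S^{m-n})$ with $m>n\ge3$, they show that a Mikhlin condition of integer order greater than $(m+3)/2$ gives boundedness on $L^p$, $1<p<\infty$, and from a Hardy space to $L^1$. Their proof includes uniform $L^1$ bounds for low energy spectral bands. Theorem~\ref{thm3} lowers the order to the optimal one, gives the weak type estimate, and allows any number of ends, including parabolic ones. Weak type bounds for multipliers of Laplace transform type were proved in \cite{BDLW}. Bochner--Riesz means for a one-dimensional model of these manifolds are described completely in \cite{CHSY}. Part ii) shows that on $M$ itself the low energy means $(I-t^2\Delta)_+^\delta$, $t\ge t_0$, are uniformly bounded on $L^1$ for $\delta>(\max_in_i-1)/2$, as in that model.

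Parts i) and ii) of Theorem~\ref{thm1} follow by adapting the wave equation technique of \cite{CGT, CowS, COSY}. For part iii) we choose a stopping scale for each point separately, using the averages over dilated balls of Nazarov, Treil and Volberg \cite{NTV}. We smooth the bad part by functions of $L$, as in \cite{He, DM}, and estimate the result by expanding an $L^2$ norm, an idea which goes back to Fefferman \cite{Fe}. On manifolds with ends we compare $\Delta$ with the model operators through a compactly supported commutator, as is done in \cite{CCH, HS, CLY}. The sharp order comes from a resolvent bound which is uniform up to the spectrum, Lemma~\ref{lap}. No large time heat kernel estimate on $M$ is used.

\section{Finite propagation speed and spectral projections}\label{sec2}

{\bf Function spaces.} Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Put $\eta(\lambda)=\varphi(\lambda)-\varphi(2\lambda)$, so that $\sum_{l\in\Z}\eta(2^l\lambda)=1$ for $\lambda\ne0$. For a function $G$ on $\R$ let $G^{(0)}$ and $G^{(j)}$, $j\ge1$, be the functions with Fourier transforms $\varphi\widehat G$ and $\eta(2^{-j}\cdot)\widehat G$. Then
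$$
\|G\|_{B^s_{\infty,1}}=\sum_{j\ge0}2^{js}\|G^{(j)}\|_\infty,\qquad
\|G\|_{C^s}=\sup_{j\ge0}2^{js}\|G^{(j)}\|_\infty .
$$
For $0<s<\nu$ with $\nu$ an integer, both are real interpolation spaces between $C_b$ and $C_b^\nu$. Hence they are preserved by $F\mapsto\phi(\lambda)F(\lambda^2)$ and by $F\mapsto\phi F$ for $\phi\in C_c^\infty(\R)$, and
\begin{equation}\label{interp}
\|F\|_{B^s_{\infty,1}}\le C\|F\|_\infty^{1-s/\nu}\|F\|_{C_b^\nu}^{s/\nu}.
\end{equation}
Below $\nu$ always denotes a sufficiently large integer. If $G\in L^1$ is supported in $[-2,2]$, then $G^{(j)}$ is a Schwartz function and
\begin{equation}\label{tail}
|G^{(j)}(\lambda)|\le C2^{-j\nu}|\lambda|^{-\nu}\|G\|_1,\qquad|\lambda|\ge4 .
\end{equation}

\smallskip
{\bf Finite propagation speed.} The operator $L$ has this property if
\begin{equation}\label{FS}\tag{FS}
\langle\cos(r\sqrt L)f_1,f_2\rangle=0
\end{equation}
whenever $f_i\in L^2(B_i)$ and $B_1,B_2$ are open balls with $d(B_1,B_2)>r>0$. Let $\mathcal S_r$ be the class of even Schwartz functions with Fourier transform supported in $[-r,r]$. If $G\in\mathcal S_r$ and $f\in L^2$ vanishes outside a set $A$, then
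\begin{equation}\label{support}
G(\sqrt L)f=0\quad\text{a.e. on }\{x:d(x,A)>r\}.
\end{equation}
To see this, write $G(\sqrt L)=(2\pi)^{-1}\int\widehat G(\tau)\cos(\tau\sqrt L)\,d\tau$ and use separability to cut $f$ into countably many pieces supported in small balls.

\smallskip
{\bf Spectral projections.} Put $P_t=\one_{[0,1/t]}(\sqrt L)$ and $\omega(t)=(1+t^2)^\kappa$. We shall work with the condition
\begin{equation}\label{P}\tag{$P_{a,\kappa}$}
\|V_r^{1/2}P_t\|_{2\to\infty}\le C(r/t)^a\omega(t),\qquad r\ge t>0,
\end{equation}
where $a>0$. Condition \eqref{R} implies \eqref{P} with $a=2\sigma+2\kappa$. Indeed, it bounds the left side by $C(1+r^2)^\kappa(1+r^2/t^2)^\sigma$, and $1+r^2\le(r/t)^2(1+t^2)$.

By duality \eqref{P} gives $\|P_tf\|_2\le C(r/t)^a\omega(t)\|V_r^{-1/2}f\|_1$ for $f\in L^2$. Apply this with $2^{-l}t$, $l\ge0$, in place of $t$, and split a Borel function $G$ dyadically. With the notation $\|G\|_{(t)}=\sup_{\lambda\ge0}(1+t\lambda)^{a+1}|G(\lambda)|$ we get
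\begin{equation}\label{L2}
\|G(\sqrt L)f\|_2\le C(r/t)^a\omega(t)\|G\|_{(t)}\|V_r^{-1/2}f\|_1,\qquad r\ge t .
\end{equation}
The next lemma is our substitute for the doubling condition. Set
$$
A_\rho f(y)=\frac1{V(y,3\rho)}\int_{B(y,\rho)}|f|\,d\mu .
$$

\begin{lemma}\label{kernel}
Assume \eqref{FS} and \eqref{P}, and let $G\in\mathcal S_r$.

i) If $0<t\le r$, then $\|G(\sqrt L)\|_{1\to1}\le C(r/t)^a\omega(t)\|G\|_{(t)}$.

ii) If $(1+r\lambda)^{2a+2}|G(\lambda)|\le1$ for $\lambda\ge0$, then for $f,g\in L^2$
$$
|\langle G(\sqrt L)f,g\rangle|\le C\omega(r)^2\int_X|g|\,A_{4r}f\,d\mu .
$$
\end{lemma}

\begin{proof}
Partition $X$ into countably many Borel sets $Q$ of diameter at most $r/2$, and write $f_Q=f\one_Q$. By \eqref{support}, $G(\sqrt L)f_Q$ vanishes outside $Q^*=\{x:d(x,Q)\le r\}$, and $\mu(Q^*)\le V_{2r}(y)$ for every $y\in Q$. The Cauchy--Schwarz inequality and \eqref{L2} with radius $2r$ give
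$$
\|G(\sqrt L)f_Q\|_1\le\mu(Q^*)^{1/2}\|G(\sqrt L)f_Q\|_2\le C(r/t)^a\omega(t)\|G\|_{(t)}\|f_Q\|_1 .
$$
Summing over $Q$ proves i).

For ii), note that $\langle G(\sqrt L)f_Q,g_{Q'}\rangle=0$ unless $d(Q,Q')\le r$. In that case $d(x,y)\le2r$ for $x\in Q$ and $y\in Q'$, so both $V_{14r}(x)$ and $V_{14r}(y)$ are at least $V_{12r}(y)$. Write $G=G_1G_2$ with $G_1=(1+r\lambda)^{-a-1}$, and apply \eqref{L2} to each factor with $t=r$ and radius $14r$. This gives
$$
|\langle G(\sqrt L)f_Q,g_{Q'}\rangle|\le C\omega(r)^2\int_{Q'}\int_Q\frac{|f(x)||g(y)|}{V(y,12r)}\,d\mu(x)\,d\mu(y).
$$
Now sum over these pairs $Q,Q'$.
\end{proof}

\section{Spectral multiplier theorems -- the proof of the main result}\label{sec3}

Since \eqref{R} implies $(P_{2\sigma+2\kappa,\kappa})$, Theorem~\ref{thm1} is contained in the following statement.

\begin{theorem}\label{general}
Assume \eqref{FS} and \eqref{P}. Then assertions i)--iii) of Theorem~\ref{thm1} hold with $\sigma+\kappa$ replaced by $a/2$.
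\end{theorem}

\begin{proof}[Proof of i) and ii)]
Let $G$ be even, bounded and supported in $[-2,2]$. Then $G^{(j)}(t\cdot)\in\mathcal S_{2^{j+1}t}$, so Lemma~\ref{kernel}~i) and \eqref{tail} give
\begin{equation}\label{piece}
\|G^{(j)}(t\sqrt L)\|_{1\to1}\le C\omega(t)2^{ja}\big(\|G^{(j)}\|_\infty+2^{-j\nu}\|G\|_\infty\big).
\end{equation}
Summing over $j$ we obtain
\begin{equation}\label{L1}
\|G(t\sqrt L)\|_{1\to1}\le C\omega(t)\|G\|_{B^a_{\infty,1}} .
\end{equation}
The rest of the proof of i) and ii) uses only \eqref{L1}. Taking $G(\lambda)=F(\lambda^2)$ we get
\begin{equation}\label{L1F}
\|F(tL)\|_{1\to1}\le C(1+t)^\kappa\|F\|_{B^a_{\infty,1}},\qquad\supp F\subset[-2,2].
\end{equation}

If $\supp F\subset[-1,1]$, then $F=\sum_j\varphi F^{(j)}$. By \eqref{L1F}, \eqref{interp} and Bernstein's inequality, $(\varphi F^{(j)})(tL)$ has norm at most $C(1+t)^\kappa2^{ja}\|F^{(j)}\|_\infty$ on $L^1$. Its norm on $L^2$ is at most $\|F^{(j)}\|_\infty$. Interpolation, duality and summation in $j$ prove ii). The Sobolev form follows from the embedding $W^{s,q}\subset B^{\theta a}_{\infty,1}$, $s>\theta a+1/q$.

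For $\lambda\ge0$ we have $e^{(i\xi-1)\lambda}=\sum_{l\ge0}F_l(2^{-l}\lambda)$, where $F_0(\lambda)=\varphi(\lambda)e^{(i\xi-1)\lambda}$ and $F_l(\lambda)=\one_{\lambda>0}\,\eta(\lambda)e^{(i\xi-1)2^l\lambda}$ for $l\ge1$. By \eqref{interp},
$$
\|F_l\|_{B^a_{\infty,1}}\le C2^{la}e^{-2^{l-1}}(1+|\xi|)^a .
$$
Thus \eqref{L1F} gives i) for $p=1$. The other cases follow by interpolation with $L^2$ and duality.
\end{proof}

\begin{proof}[Proof of iii)]
Let $s>a$ and $\|F\|_{s,\kappa}=1$. Put $G(\lambda)=F(\lambda^2)$ and $T=G(\sqrt L)$. Then
\begin{equation}\label{hor}
\|\eta\,G(\cdot/t)\|_{C^s}\le C\omega(t)^{-1},\qquad|G(\lambda)|\le C\min(1,|\lambda|^{2\kappa}).
\end{equation}
Fix $f\in L^1\cap L^2$ and $\alpha>0$. We have to show that $\mu\{|Tf|>4\alpha\}\le C\|f\|_1/\alpha$, so we may assume that $\alpha\mu(X)>\|f\|_1$.

\smallskip
{\it Step 1: the decomposition.} For each $y$ we have $A_\rho f(y)<\alpha$ when $\rho$ is large. Hence
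$$
k(y)=\sup\{k\in\Z:A_{2^k}f(y)>\alpha\}
$$
is a Borel function with values in $\Z\cup\{-\infty\}$. Define
$$
f_k=f\one_{\{k(y)=k\}},\qquad g=f\one_{\{k(y)=-\infty\}},\qquad
\Omega=\bigcup_{k(y)>-\infty}B(y,2^{k(y)}).
$$
Any finite family of the balls in this union has a disjoint subfamily $B(y_i,\rho_i)$ such that the balls $B(y_i,3\rho_i)$ cover the family. Moreover $\alpha V(y_i,3\rho_i)<\int_{B(y_i,\rho_i)}|f|$. By separability $\Omega$ is a union of countably many of its balls, so
\begin{equation}\label{Omega}
\mu(\Omega)\le\|f\|_1/\alpha .
\end{equation}

\smallskip
{\it Step 2: the $L^2$ estimates.} Choose a real $\Phi\in\mathcal S_{1/4}$ with $\Phi(0)=1$, and put $\Phi_k=\Phi(2^k\sqrt L)$. Since $A_{2^{k+1}}g\le\alpha$ wherever $g\neq0$, Lemma~\ref{kernel}~ii) with $r=2^{k-1}$ yields
\begin{equation}\label{good}
\|g\|_2^2=\lim_{k\to-\infty}\langle\Phi_kg,g\rangle\le C\alpha\|g\|_1 .
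\end{equation}
For $j\le k$ the function $\Phi(2^j\cdot)\Phi(2^k\cdot)$ belongs to $\mathcal S_{2^{k-1}}$. Up to a constant independent of $j$ and $k$, it satisfies the assumption of Lemma~\ref{kernel}~ii) with $r=2^{k-1}$. The $f_j$ have disjoint supports, and $A_{2^{k+1}}f\le\alpha$ wherever $f_k\ne0$. Therefore
\begin{equation}\label{TT}
\sum_{j\le k}|\langle\Phi_jf_j,\Phi_kf_k\rangle|
\le C\omega(2^k)^2\int|f_k|\,A_{2^{k+1}}f\,d\mu\le C\omega(2^k)^2\alpha\|f_k\|_1 .
\end{equation}
We claim that for every finite set $J\subset\Z$
\begin{equation}\label{claim}
\Big\|T\sum_{k\in J}\Phi_kf_k\Big\|_2^2\le C\alpha\|f\|_1 .
\end{equation}
If $\kappa=0$, or if $J\subset\{k\le0\}$, this follows from \eqref{TT} and the $L^2$ boundedness of $T$. It remains to consider $\kappa>0$ and $J\subset\{k>0\}$. Let $\Psi(\lambda)=(1+\lambda^2)^\nu\Phi(\lambda)$ and $\Psi_k=\Psi(2^k\sqrt L)$. Then $\Psi\in\mathcal S_{1/4}$, so \eqref{TT} holds for $\Psi$ too. In particular
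$$
\|\Phi_kf_k\|_2+\|\Psi_kf_k\|_2\le C2^{2\kappa k}(\alpha\|f_k\|_1)^{1/2},\qquad k>0 .
$$
By \eqref{hor}, $|G(\lambda)|^2|\Phi(2^k\lambda)|\le C2^{-4\kappa k}|\Psi(2^k\lambda)|$. Hence for $0<j\le k$
\begin{align*}
|\langle T\Phi_jf_j,T\Phi_kf_k\rangle|
&\le C2^{-4\kappa k}\|\Phi_jf_j\|_2\|\Psi_kf_k\|_2\\
&\le C2^{-2\kappa(k-j)}\alpha\|f_j\|_1^{1/2}\|f_k\|_1^{1/2}.
\end{align*}
Summing over $j$ and $k$ proves \eqref{claim}.

\smallskip
{\it Step 3: the $L^1$ estimate outside $\Omega$.} Write
$$
T(I-\Phi_k)=\sum_{l\in\Z}G_{k,l}(2^l\sqrt L),\qquad
G_{k,l}(\lambda)=\eta(\lambda)G(2^{-l}\lambda)\big(1-\Phi(2^{k-l}\lambda)\big),
$$
with strong convergence on $L^2$. By \eqref{hor}, $\|G_{k,l}\|_{C^s}\le C\omega(2^l)^{-1}\min(1,2^{k-l})$. So \eqref{piece} gives
$$
\|G_{k,l}^{(j)}(2^l\sqrt L)\|_{1\to1}\le C2^{-j(s-a)}\min(1,2^{k-l}).
$$
Every point outside $\Omega$ is at distance at least $2^k$ from $\{y:k(y)=k\}$. By \eqref{support}, $G_{k,l}^{(j)}(2^l\sqrt L)f_k$ vanishes outside $\Omega$ if $j+l+1<k$. Consequently
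\begin{equation}\label{bad}
\begin{split}
\|T(I-\Phi_k)f_k\|_{L^1(X\setminus\Omega)}
&\le C\|f_k\|_1\sum_{l\in\Z}\min(1,2^{k-l})\sum_{j\ge\max(0,k-l-1)}2^{-j(s-a)}\\
&\le C\|f_k\|_1 .
\end{split}
\end{equation}

Let $f_J=g+\sum_{k\in J}f_k$. Estimates \eqref{Omega}, \eqref{good}, \eqref{claim}, \eqref{bad} and Chebyshev's inequality show that $\mu\{|Tf_J|>3\alpha\}\le C\|f\|_1/\alpha$. As $J$ increases to $\Z$, $Tf_J\to Tf$ in $L^2$, and the weak type estimate follows. The $L^p$ bounds follow by Marcinkiewicz interpolation and duality.
\end{proof}

\section{Optimality of the exponents}

The examples have an isolated eigenfunction with half of its $L^2$ mass on a short interval and the other half spread over a set of very large measure.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For integers $T,N\ge1$ let $I_{T,N}=[-T,TN]$, with the usual distance and the measure $d\mu=w\,dx$, where
$$
w(x)=(1+x_+)^{4\kappa}(1+x_+/T)^{4\sigma-1}.
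$$
Let $\rho=1$ on $[-T,0]$ and $\rho=1/N$ on $(0,TN]$. Denote by $A$ the operator on $L^2(\rho\,dx)$ associated with the form
$$
\int\big(|u'|^2+T^{-2}|u|^2\big)\rho\,dx,\qquad u\in H^1(I_{T,N}).
$$
The map $u\mapsto(\rho/w)^{1/2}u$ is unitary from $L^2(\rho\,dx)$ to $L^2(\mu)$, and it carries $A$ to an operator $L_{T,N}$. The usual energy estimate for $\rho u_{\tau\tau}=(\rho u_x)_x-T^{-2}\rho u$ shows that $A$ satisfies \eqref{FS}. Hence so does $L_{T,N}$.

\smallskip
{\it The resolvent estimate.} The function $\rho$ is constant on two intervals, each of length at least $T$. So, with norms taken in $L^2(\rho\,dx)$,
$$
\sup\rho|u|^2\le2\|u\|\|u'\|+T^{-1}\|u\|^2\le3\|u\|\|A^{1/2}u\| .
$$
For $L_{T,N}$ this gives $\|w^{1/2}P_t\|_{2\to\infty}^2\le3/t$. Also $P_t=0$ for $t>T$. A dyadic decomposition of the spectrum and the Cauchy--Schwarz inequality now yield
$$
\|w^{1/2}(I+r^2L_{T,N})^{-\sigma}\|_{2\to\infty}^2
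\le C\sum_{l\ge0}\frac{2^l}T\Big(1+\frac{2^lr}T\Big)^{-4\sigma}
\le\frac Cr\Big(1+\frac rT\Big)^{1-4\sigma},
$$
where we used $4\sigma>1$. On the other hand,
\begin{equation}\label{vol}
V(x,r)\le2r\,w(x)(1+r)^{4\kappa}(1+r/T)^{4\sigma-1}.
\end{equation}
Thus \eqref{R} holds with a constant independent of $T$ and $N$.

Enumerate the spaces $I_{T,N}$ as $X_1,X_2,\dots$, and let $X$ be their disjoint union. Choose an increasing sequence $D_n\to\infty$ with $D_n\ge\operatorname{diam}X_n$ and $D_n\ge\mu(X_1\cup\dots\cup X_n)$. Put $d(x,x')=D_n$ for $x\in X_n$, $x'\in X_{n'}$, $n'<n$. A ball of radius $r$ which meets two components has measure at most $r$. Since $w\ge1$, estimate \eqref{vol} remains true in $X$. Therefore $L=\bigoplus L_{T,N}$ satisfies \eqref{FS} and \eqref{R}.

\smallskip
{\it The lower bound.} The eigenvalues of $T^2A$ are simple. The Neumann conditions at the endpoints, and the continuity of $u$ and $\rho u'$ at $0$, show that they are the numbers $1+k^2$ with $k\ge0$ and
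$$
\sin k\cos Nk+N^{-1}\cos k\sin Nk=0 .
$$
One solution is $k=\pi$, with eigenfunction $\cos(\pi x/T)$. There is no solution with $0<|k-\pi|<\pi/(2N)$, because the two terms are then non-zero and have the same sign. Put
$$
t=T^2/20,\qquad\lambda_0=(1+\pi^2)/20,\qquad F_N(\lambda)=\varphi\big(10N(\lambda-\lambda_0)\big).
$$
Then $\supp F_N\subset[1/4,3/4]$, and $F_N(tL_{T,N})$ is the orthogonal projection onto the unit vector
$$
\phi(x)=\Big(\frac{\rho(x)}{Tw(x)}\Big)^{1/2}\cos(\pi x/T).
$$
Let $1\le p\le2$ and $f=\phi\one_{[-T,0]}$. Then $\|f\|_p\le T^{1/p-1/2}$ and $F_N(tL)f=\phi/2$. The set $S=\{x\in[TN/2,TN]:|\cos(\pi x/T)|\ge1/2\}$ has measure $\mu(S)\approx T^{1+4\kappa}N^{4\sigma+4\kappa}$, and $|\phi|\approx\mu(S)^{-1/2}$ on $S$. Hence
\begin{equation}\label{lower}
\|F_N(tL)\|_{L^p\to L^{p,\infty}}\ge c\big(\mu(S)/T\big)^{1/p-1/2}\ge c\,t^{\theta\kappa}N^{2\theta(\sigma+\kappa)} .
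\end{equation}
By duality the same lower bound holds for $\|F_N(tL)\|_{p\to p}$ when $p>2$.

Now $\|F_N\|_{W^{s,q}}\le CN^{s-1/q}$ and $\|F_N(t\cdot)\|_{s,\gamma}\le C(1+t)^\gamma N^s$. Moreover, if $H_N(\lambda)=e^\lambda F_N(\lambda)$, then
$$
F_N(tL)=\frac1{2\pi}\int\widehat{H_N}(\xi)e^{i\xi tL}e^{-tL}\,d\xi,\qquad
\int|\widehat{H_N}(\xi)|(1+\xi^2)^\beta\,d\xi\le CN^{2\beta}.
$$
Compare these three bounds with \eqref{lower}, letting first $N\to\infty$ with $T=1$, and then $T\to\infty$ with $N=1$. This proves ii), iii) and i) respectively.
\end{proof}

\section{Applications}

\subsection{Manifolds with ends}

In this subsection we prove Theorem~\ref{thm3}. After rescaling the metric we may assume that, for some compact $K$, the set $M\setminus K$ is the disjoint union of the sets $E_i=\{(x,y)\in\R^{n_i}\times Y_i:|x|>1\}$. Functions supported in $E_i$ are regarded as functions on both $M$ and $M_i$. Let $M_i(r)=\{|x|<r\}\subset M_i$ and $A_{i,r}=\{r\le|x|<2r\}\subset M_i$. For $r>1$ let $M(r)$ be the union of $K$ and the sets $E_i\cap M_i(r)$; it is connected. Denote the Laplacian of $M_i$ by $\Delta_i$.

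The operators $\Delta$ and $\Delta_i$ satisfy \eqref{FS}, see \cite{CGT}. On $M$ we have $V(x,r)\le Cr^m$, and bounded geometry gives $\|e^{-t\Delta}\|_{2\to\infty}\le Ct^{-m/4}$ for $t\le1$. Hence $\|P_t\|_{2\to\infty}\le C(1+1/t)^{m/2}$. On the product $M_i$ we have $V(x,r)\approx\min(r^m,r^{n_i})$ and $\|P_t\|^2_{2\to\infty}\le C/\min(t^m,t^{n_i})$. Therefore
\begin{equation}\label{PM}
\Delta\text{ satisfies }(P_{m/2,m/4}),\qquad\Delta_i\text{ satisfies }(P_{m/2,0}).
\end{equation}
So Theorem~\ref{general} takes care of high energies on $M$, and we concentrate on low energies.

\smallskip
{\bf The model resolvents.} For $\Im\zeta>0$ put $R(\zeta)=(\Delta-\zeta^2)^{-1}$ and $R_i(\zeta)=(\Delta_i-\zeta^2)^{-1}$. From now on $|\zeta|$ is small. Let $\Pi$ denote averaging over $Y_i$, and let $\Pi^\perp=I-\Pi$.

The operator $R_i(\zeta)\Pi^\perp$ is a direct sum of Fourier multipliers $(|\xi|^2+\lambda-\zeta^2)^{-1}$, where $\lambda$ runs over the positive eigenvalues of $Y_i$. So it extends to a norm continuous function of $\zeta$ near $0$, with values in the operators from $L^2(M_i)$ to $H^2(M_i)$. Differentiating the multipliers gives
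\begin{equation}\label{perp}
\big\||x|^{n_i}R_i(\zeta)\Pi^\perp h\big\|_2\le C\|h\|_2\qquad\text{if }\supp h\subset\{|x|\le3\}.
\end{equation}

The operator $R_i(\zeta)\Pi$ has kernel $|Y_i|^{-1}g_{n_i}(\zeta,|x-x'|)$, where
$$
g_n(\zeta,\rho)=\frac i4\Big(\frac\zeta{2\pi\rho}\Big)^{n/2-1}H^{(1)}_{n/2-1}(\zeta\rho),\qquad
g_1(\zeta,\rho)=\frac{ie^{i\zeta\rho}}{2\zeta}.
$$
The standard expansions of Hankel functions \cite[\S\S10.7, 10.17]{NIST} give the following facts.
\begin{itemize}
\item[(a)] $|\partial_\rho g_n(\zeta,\rho)|\le C(1+\rho^{1-n})$, and $\partial_\rho g_n(\zeta,\rho)\to-\rho^{1-n}/|\mathbb S^{n-1}|$ as $\zeta\to0$.
\item[(b)] $|g_n(\zeta,\rho)|\le C|g_n(\zeta,1)|$ for $\rho\ge1$.
\item[(c)] As $\zeta\to0$, $g_n(\zeta,1)$ is asymptotic to $1/(-2i\zeta)$ if $n=1$, to $\frac1{2\pi}\log\frac1{|\zeta|}$ if $n=2$, and to a positive constant if $n\ge3$.
\item[(d)] $\zeta g_n(\zeta,\rho)=c_n(\zeta/\rho)^{(n-1)/2}e^{i\zeta\rho}+e_n(\zeta,\rho)$, where $e_1=0$ and $|e_n(\zeta,\rho)|\le C\rho^{1-n}(1+|\zeta|\rho)^{n/2-1}$ for $n\ge2$.
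\end{itemize}

Put $\gamma_i=|Y_i|^{-1}g_{n_i}(\zeta,1)$ and $\Gamma=\sum_i|\gamma_i|^{-1}$. By (c), for each small $\zeta$ all the numbers $\gamma_i^{-1}$ lie in one sector of opening $2\pi/3$. Hence, for some $c_0>0$,
\begin{equation}\label{gamma}
|\gamma_i|\ge c_0,\qquad\Big|\sum_i\gamma_i^{-1}\Big|\ge c_0\Gamma,\qquad\Gamma\ge c_0|\zeta| .
\end{equation}
If $h$ is supported in $\{|x|\le3\}$, we write
\begin{equation}\label{loc1}
R_i(\zeta)h=\gamma_i\int_{M_i}h+B_i(\zeta)h .
\end{equation}
By (a), dominated convergence and Young's inequality, $B_i(\zeta)$ converges in norm to a limit $B_i(0)$ as $\zeta\to0$, as an operator from $L^2$ to $H^1(M_i(r))$, for every $r$. Here $B_i(0)\Pi$ is convolution with the fundamental solution of the Laplacian on $\R^{n_i}$ which vanishes on the unit sphere.

Let $\|f\|_*=\|f\|_1+\|f\|_2$. For a general $f\in L^1\cap L^2$ on $M_i$, let $b$ be the mean of $R_i(\zeta)f$ over $M_i(4)$. By (a), $\|\nabla R_i(\zeta)f\|_{L^2(M_i(r))}\le C_r\|f\|_*$. Poincar\'e's inequality, together with (a) and (b), then gives
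\begin{equation}\label{loc2}
\|R_i(\zeta)f-b\|_{H^1(M_i(r))}\le C_r\|f\|_*,\qquad|b|\le C|\gamma_i|\|f\|_* .
\end{equation}

\smallskip
{\bf The resolvent on $M$.} Let $\chi_i$ be a smooth function of $|x|$ on $M_i$ with $0\le\chi_i\le1$, equal to $0$ for $|x|\le2$ and to $1$ for $|x|\ge3$. Given $f\in L^1(M)\cap L^2(M)$, put $u=R(\zeta)f$, and let $c$ be the mean of $u$ over $U=M(4)$. The function $w_i=\chi_iu+(1-\chi_i)c$ belongs to $L^2(M_i)$. Computing $(\Delta_i-\zeta^2)w_i$ we find that
\begin{equation}\label{glue}
w_i=R_i(\zeta)(\chi_if+h_i),\qquad h_i=[\Delta,\chi_i](u-c)-\zeta^2(1-\chi_i)c .
\end{equation}
The function $h_i=h_i(\zeta)$ is supported in $\{|x|\le3\}$. By Poincar\'e's inequality on $U$,
$$
\|h_i\|_2\le C\E,\qquad\text{where}\quad\E=\|\nabla u\|_{L^2(U)}+|\zeta|^2|c| .
$$
The resolvent itself need not be bounded near $\zeta=0$ when all ends are parabolic, but the sources $h_i$ always are.

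\begin{lemma}\label{lap}
There are $k_0\in(0,1]$ and $C$ such that $\E\le C\|f\|_*$ whenever $\Im\zeta>0$ and $|\zeta|\le2k_0$. In particular $\|h_i(\zeta)\|_2\le C\|f\|_*$.
\end{lemma}

\begin{proof}
Let $a_i=\int h_i$, and let $b_i$ be the constant in \eqref{loc2} for the function $\chi_if$. By \eqref{glue}, \eqref{loc1} and \eqref{loc2},
\begin{equation}\label{rep}
w_i=\gamma_ia_i+b_i+B_i(\zeta)h_i+O_r(\|f\|_*)\qquad\text{in }H^1(M_i(r)).
\end{equation}
Since $w_i=c$ on $M_i(2)$, it follows that
\begin{equation}\label{ai}
\gamma_ia_i+b_i-c=O(\E+\|f\|_*),\qquad
a_i=\frac c{\gamma_i}+O\Big(\frac\E{|\gamma_i|}+\|f\|_*\Big).
\end{equation}
The function $\chi_0=1-\sum_i\chi_i$ on $M$ has compact support in $U$, and
$$
\sum_i\int[\Delta,\chi_i](u-c)=-\int[\Delta,\chi_0](u-c)=\int\chi_0\Delta u=\int\chi_0(f+\zeta^2u).
$$
Hence $\sum_ia_i=O\big(\|f\|_*+|\zeta|^2(|c|+\E)\big)$. Sum the second relation in \eqref{ai} over $i$ and use \eqref{gamma}. For small $\zeta$ the term $|\zeta|^2|c|$ can be absorbed. Inserting the resulting bound for $c$ back into \eqref{ai}, we obtain
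\begin{equation}\label{ca}
|c|\le C\Big(\E+\frac{\|f\|_*}\Gamma\Big),\qquad|a_i|\le C\Big(\frac\E{|\gamma_i|}+\|f\|_*\Big).
\end{equation}

Suppose that the lemma is false. Then there is a sequence of pairs $(\zeta,f)$ with $\zeta\to0$, $\|f\|_*\to0$ and $\E=1$. We omit the index and pass to subsequences freely. By \eqref{ca} and \eqref{gamma}, $\zeta^2c\to0$, so $\|\nabla u\|_{L^2(U)}\to1$. By \eqref{rep} and \eqref{ai}, $u-c$ is bounded in $H^1(M(r))$ for every $r$. Also
$$
\Delta(u-c)=f+\zeta^2(u-c)+\zeta^2c\to0\qquad\text{in }L^2_{\rm loc}(M).
$$
By interior elliptic regularity and Rellich's theorem, $u-c$ converges in $H^1_{\rm loc}(M)$ to a harmonic function $v$ with $\|\nabla v\|_{L^2(U)}=1$. Then $h_i\to h_i^\infty=[\Delta,\chi_i]v$ in $L^2$. By \eqref{rep}, $v-B_i(0)h_i^\infty$ is constant on $E_i\cap\{|x|>3\}$. In particular $\Pi^\perp v$ coincides there with a function in $H^1(M_i)$. We now look at $\Pi v$ on each end.

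If $n_i\le2$, then $|\gamma_i|\to\infty$, and \eqref{ca} gives $\int h_i^\infty=0$. So $\Pi v=O(1)$ and $\nabla\Pi v=O(|x|^{-n_i})$ as $|x|\to\infty$ in $E_i$.

If $n_i\ge3$ for some $i$, then $\Gamma$ is bounded below. So $c$ is bounded by \eqref{ca}, and we may assume that $c\to c_\infty$. On every end with $n_i\ge3$ we have $b_i\to0$, and by \eqref{rep} the function $\Pi(v+c_\infty)$ is the Newtonian potential of $\Pi h_i^\infty$ for $|x|>3$. It is $O(|x|^{2-n_i})$, with gradient $O(|x|^{1-n_i})$. If there is no such end, put $c_\infty=0$.

In all cases $\tilde v=v+c_\infty$ satisfies $\|\tilde v\|_{L^2(A_{i,r})}\le Cr$ and $\|\nabla\tilde v\|_{L^2(A_{i,r})}\to0$ as $r\to\infty$. Multiply the equation $\Delta\tilde v=0$ by the conjugate of $\tilde v$ and by $\varphi(|x|/r)$, extended by $1$ to $K$. Integration by parts gives
$$
\int_{M(r)}|\nabla v|^2\le\frac Cr\sum_i\|\tilde v\|_{L^2(A_{i,r})}\|\nabla\tilde v\|_{L^2(A_{i,r})}\to0 .
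$$
Thus $\nabla v=0$, which is a contradiction.
\end{proof}

We take $k_0$ so small that the facts listed above hold for $|\zeta|\le2k_0$, and that $k_0^2$ is below the positive eigenvalues of all the $Y_i$.

\smallskip
{\bf Comparison of multipliers.} For a bounded even function $G$ define a function on $M_i$ by
$$
D_i(G)f=\chi_iG(\sqrt\Delta)f-G(\sqrt{\Delta_i})(\chi_if).
$$
Clearly $\|D_i(G)f\|_2\le2\|G\|_\infty\|f\|_2$. In the next two lemmas $i$ is fixed, $n=n_i$ and $\Theta(\tau)=\max(\tau^{1/2},\tau^{n/2})$.

\begin{lemma}\label{band}
Let $G$ be even, continuous and supported in $[-k,k]$, where $0<k\le k_0$. Then for $r\ge8$
$$
\|D_i(G)f\|_{L^2(A_{i,r})}\le Cr^{-n/2}\Theta(kr)\|G(k\cdot)\|_2\|f\|_* .
$$
\end{lemma}

\begin{proof}
Assume that $\|G(k\cdot)\|_2=\|f\|_*=1$, so that $\|G\|_2=k^{1/2}$ and $\|G\|_1\le2k$. Let $0<\eps\le k$ and $\zeta=\lambda+i\eps$. Since $G$ is even, its Poisson integral is
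$$
G_\eps(\tau)=\frac1{\pi i}\int G(\lambda)\frac\zeta{\tau^2-\zeta^2}\,d\lambda .
$$
As $G_\eps\to G$ uniformly, it is enough to estimate $D_i(G_\eps)f$ uniformly in $\eps$. By \eqref{glue}, on $\{|x|\ge3\}$ we have
$$
D_i(G_\eps)f=\frac1{\pi i}\int G(\lambda)\,\zeta R_i(\zeta)h_i(\zeta)\,d\lambda,
$$
and $\|h_i(\zeta)\|_2\le C$ by Lemma~\ref{lap}. We estimate three contributions in $L^2(A_{i,r})$.

By \eqref{perp}, the contribution of $\Pi^\perp h_i$ is at most $Ck^2r^{-n}$.

For $\Pi h_i$ we use (d). If $r\le|x|<2r$ and $|x'|\le3$, then $\rho=|x-x'|\approx r$. So the term $e_n$, which is present only for $n\ge2$, contributes at most
$$
Cr^{n/2}r^{1-n}(1+kr)^{n/2-1}\|G\|_1\le Cr^{-n/2}kr(1+kr)^{n/2-1}.
$$

For the main term in (d), fix $x'$ and use polar coordinates centred at $x'$. Since $|e^{-\eps\rho}|\le1$, Plancherel's theorem in $\rho$ gives
\begin{multline*}
\Big\|\rho^{-(n-1)/2}\int G(\lambda)\zeta^{(n-1)/2}e^{i\zeta\rho}\,\Pi h_i(\zeta)(x')\,d\lambda\Big\|_{L^2(\R^n)}\\
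\le Ck^{(n-1)/2}\Big(\int|G(\lambda)|^2|\Pi h_i(\zeta)(x')|^2\,d\lambda\Big)^{1/2}.
\end{multline*}
Integrating over $|x'|\le3$ and using the Cauchy--Schwarz inequality, we bound this contribution by $Ck^{(n-1)/2}\|G\|_2=Cr^{-n/2}(kr)^{n/2}$.

Each of the three bounds is at most $Cr^{-n/2}\Theta(kr)$.
\end{proof}

Put $t_0=8/k_0$ and $\delta_j(G)=\|G^{(j)}\|_2+2^{-j\nu}\|G\|_2$. If $\supp G\subset[-2,2]$, then \eqref{tail} gives
\begin{equation}\label{delta}
\delta_j(G)\le C\big(\|G^{(j)}\|_\infty+2^{-j\nu}\|G\|_\infty\big).
\end{equation}

\begin{lemma}\label{rem-piece}
Let $G\in L^2(\R)$ be even and supported in $[-2,2]$. For $t\ge t_0$, $r\ge8$ and $j\ge0$,
$$
\|D_i(G^{(j)}(t\cdot))f\|_{L^2(A_{i,r})}\le Cr^{-n/2}\Theta(r/t)\,\delta_j(G)\|f\|_* .
$$
The left side is zero if $r>2^{j+2}t$.
\end{lemma}

\begin{proof}
Let $l_0\ge2$ be the largest integer with $2^{l_0+1}\le k_0t$. Split $G^{(j)}$ by means of the partition
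$$
1=\varphi(\lambda/4)+\sum_{l=3}^{l_0}\eta(2^{-l}\lambda)+\big(1-\varphi(2^{-l_0}\lambda)\big).
$$
Lemma~\ref{band} with $k=8/t$ gives the required bound for the first piece. For the $l$-th piece we use it with $k=2^{l+1}/t$. By \eqref{tail} and the inequality $\Theta(2^l\tau)\le2^{ln/2}\Theta(\tau)$, these bounds sum to at most $Cr^{-n/2}\Theta(r/t)2^{-j\nu}\|G\|_2\|f\|_*$. The last piece has supremum at most $C(2^jt)^{-\nu}\|G\|_2$. Here the trivial $L^2$ bound is enough, because $t^{-\nu}\le t^{-n/2}\le r^{-n/2}\Theta(r/t)$.

For $f\in C_c^\infty(M)$, the function $z(\tau)=D_i(\cos(\tau\cdot))f$ solves
$$
(\partial_\tau^2+\Delta_i)z=[\Delta,\chi_i]\cos(\tau\sqrt\Delta)f
$$
with zero Cauchy data. The right side is supported in $\{|x|\le3\}$, so $z(\tau)$ vanishes for $|x|>3+|\tau|$. By density this holds for all $f\in L^2$. Since $G^{(j)}(t\cdot)\in\mathcal S_{2^{j+1}t}$ and $t\ge8$, the last assertion follows by Fourier inversion.
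\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $f_0\in L^1\cap L^2$ and $f=\varphi(\sqrt\Delta)f_0$. By \eqref{PM} and \eqref{L1}, and since $\|P_{1/2}\|_{1\to2}<\infty$, we have $\|f\|_*\le C\|f_0\|_1$. Let $H$ be even, bounded and supported in $[-1,1]$. Then $H(\sqrt\Delta)f_0=H(\sqrt\Delta)f$, and
\begin{equation}\label{split}
\begin{gathered}
\|H(\sqrt\Delta)f\|_{L^1(M(8))}\le C\|H\|_\infty\|f\|_2,\\
H(\sqrt\Delta)f=H(\sqrt{\Delta_i})(\chi_if)+D_i(H)f\quad\text{on }E_i\cap\{|x|\ge8\}.
\end{gathered}
\end{equation}
Below $r$ runs over the powers of $2$ with $r\ge8$.

\smallskip
{\it The $L^1$ estimates.} Take $H=G(t\cdot)$, where $t\ge t_0$ and $G$ is even, continuous and supported in $[-2,2]$. Put $n^*=\max_in_i$ and $\|G\|'=\sum_j2^{jn^*/2}\delta_j(G)$, and suppose that $\|G\|'<\infty$. Bernstein's inequality gives $\|G\|_\infty\le\sum_j\|G^{(j)}\|_\infty\le C\|G\|'$. By Lemma~\ref{rem-piece} and the Cauchy--Schwarz inequality on each $A_{i,r}$,
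$$
\|D_i(H)f\|_{L^1(|x|\ge8)}\le C\|f\|_*\sum_j\delta_j(G)\sum_{r\le2^{j+2}t}\Theta(r/t)\le C\|G\|'\|f\|_* .
$$
By the choice of $k_0$, the operator $H(\sqrt{\Delta_i})$ is the composition of $\Pi$ and the Fourier multiplier $G(t|\xi|)$ on $\R^{n_i}$. The convolution kernel of $G^{(j)}(|\xi|)$ is supported in a ball of radius $2^{j+1}$, and its $L^2$ norm is at most $C\delta_j(G)$ by \eqref{tail}. Hence $\|H(\sqrt{\Delta_i})\|_{1\to1}\le C\|G\|'$. Now \eqref{split} shows that
$$
\|G(t\sqrt\Delta)\|_{1\to1}\le C\|G\|',\qquad t\ge t_0 .
$$
Since $\|G\|'\le C\|G\|_{H^s}$ for $s>n^*/2$, this proves part ii).

By \eqref{delta} we also have $\|G\|'\le C\|G\|_{B^{m/2}_{\infty,1}}$. So \eqref{L1} holds for $\Delta$ with $a=m/2$ and $\kappa=0$ when $t\ge t_0$. For $t\le t_0$ it follows from \eqref{PM}. As shown in Section~\ref{sec3}, this implies assertions i) and ii) of Theorem~\ref{thm1} with $\kappa=0$ and $\sigma=m/4$.

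\smallskip
{\it The weak type estimate.} Let $s>m/2$, $\|F\|_{s,0}=1$, $F(0)=0$ and $G(\lambda)=F(\lambda^2)$. Put
$$
G_l=\eta\,G(2^{-l}\cdot),\qquad H=\sum_{2^l\ge t_0}G_l(2^l\cdot).
$$
The function $G-H$ vanishes on a fixed neighbourhood of $0$, so it satisfies \eqref{hor} with $\kappa=m/4$. By \eqref{PM} and Theorem~\ref{general}, both $(G-H)(\sqrt\Delta)$ and $H(\sqrt{\Delta_i})$ are of weak type $(1,1)$. In view of \eqref{split}, only $D_i(H)f$ remains.

By \eqref{delta}, $\delta_j(G_l)\le C2^{-js}$. Sum the estimate of Lemma~\ref{rem-piece} over those $j$ for which $r\le2^{j+l+2}$, and then over $l$. Since $s>n_i/2$, we get
\begin{align*}
\|D_i(H)f\|_{L^2(A_{i,r})}
&\le Cr^{-n_i/2}\|f\|_*\sum_{l\in\Z}\Theta(2^{-l}r)\min\big(1,(2^{-l}r)^{-s}\big)\\
&\le Cr^{-n_i/2}\|f\|_* .
\end{align*}
By Chebyshev's inequality, the set where $|x|\ge8$ and $|D_i(H)f|>\alpha$ has measure at most
$$
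C\sum_r\min\big(r^{n_i},\,\alpha^{-2}r^{-n_i}\|f\|_*^2\big)\le C\|f\|_*/\alpha\le C\|f_0\|_1/\alpha .
$$
Thus $F(\Delta)$ is of weak type $(1,1)$. The $L^p$ bounds follow by interpolation and duality.
\end{proof}

\begin{remark}\label{rem}
(A). The exponents $m/4$ and $m/2$ in Theorem~\ref{thm3}~i) cannot be lowered on any $M$. By transplantation \cite{KST}, that is, by rescaling about a point, bounds for $F(t\Delta)$ which are uniform as $t\to0$ pass to the Laplacian on $\R^m$. There the kernel corresponding to $F(\lambda)=e^{(i\xi-1)\lambda}$ is a Gaussian whose $L^1$ and weak $L^1$ norms are comparable to $(1+\xi^2)^{m/4}$. On the other hand $\|F\|_{s,0}\le C(1+|\xi|)^s$.

(B). In the $H^s$ scale, Theorem~\ref{thm3} gives bounds uniform in all $t>0$ for $s>(m+1)/2$, while $s\ge m/2$ is necessary. We do not determine the best order in this scale at high energies, where it may depend on trapped geodesics. Nor do we treat the more general ends considered in \cite{GS}.
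\end{remark}

\subsection{Schr\"odinger operators with strongly subcritical potentials}

Let $L\ge0$ be a Schr\"odinger operator on $\R^n$, $n\ge3$, as in \cite[Theorem 5.5]{CSY}. That is, the potential is strongly subcritical, and $L$ has a non-negative resonance in weak $L^{n/\alpha}$ which is slowly varying with index $\alpha\in(0,(n-2)/2)$. Then \eqref{FS} holds by \cite[Theorem 3.3]{CouS}. By \cite[Theorem 14]{DS}, for every $\eps>0$,
$$
\|e^{-tL}\|_{2\to\infty}\le C_\eps t^{-n/4}(1+t)^{\alpha/2+\eps}.
$$
Since $\|P_t\|_{2\to\infty}\le e\|e^{-t^2L}\|_{2\to\infty}$, condition $(P_{n/2,\alpha/2+\eps})$ holds, and Theorem~\ref{general} applies.

\begin{coro}
Let $\kappa>\alpha/2$. If $s>(n+1)/2$ and $\supp F\subset[-1,1]$, then $\|F(tL)\|_{p\to p}\le C(1+t)^{\theta\kappa}\|F\|_{H^s}$ for $1\le p\le\infty$. If $F(0)=0$ and $\|F\|_{s,\kappa}<\infty$ for some $s>n/2$, then $F(L)$ is of weak type $(1,1)$.
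\end{coro}

The corresponding estimate in \cite{CSY} requires $s>n/2+1$ and has the factor $(1+t)^\kappa$ for all $p$.

\subsection{Davies' example}

Following \cite{Da}, let $0<n_1\le n_2$, and suppose that the volume and the heat kernel $p_t$ of $L$ satisfy
$$
V(x,r)\le Cr^{n_1}(1+r)^{n_2-n_1},\qquad|p_t(x,y)|\le Ct^{-n_1/2}e^{-cd(x,y)^2/t}.
$$
After the metric is multiplied by a constant, \eqref{FS} holds by \cite[Lemma 5.7]{CSY}. Since $\|P_t\|_{2\to\infty}\le Ct^{-n_1/2}$, we have \eqref{P} with $a=n_2/2$ and $\kappa=(n_2-n_1)/4$. Theorem~\ref{general} gives the following result.

\begin{coro}
For all $t>0$ and $\xi\in\R$,
$$
\|e^{i\xi tL}e^{-tL}\|_{1\to1}\le C(1+\xi^2)^{n_2/4}(1+t)^{(n_2-n_1)/4}.
$$
If $F(0)=0$ and $\|F\|_{s,(n_2-n_1)/4}<\infty$ for some $s>n_2/2$, then $F(L)$ is of weak type $(1,1)$.
\end{coro}

In \cite{CSY} the first estimate is obtained with any power of $1+\xi^2$ greater than $(n_2+1)/4$. When $n_1=n_2=n$, the second statement is H\"ormander's theorem with $s>n/2$, and the only assumption on the space is the upper bound $V(x,r)\le Cr^n$.

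\begin{thebibliography}{99}

\bibitem{BDLW} T.A. Bui, X.T. Duong, J. Li and B.D. Wick, Functional calculus of operators with heat kernel bounds on non-doubling manifolds with ends, arXiv:1804.11099.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, {\it Duke Math. J.} {\bf 133} (2006), 59--93.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, {\it J. Differential Geom.} {\bf 17} (1982), 15--53.

\bibitem{CHSY} P. Chen, D. He, A. Sikora and L. Yan, Herz versus Fefferman: symmetric and asymmetric Bochner--Riesz theory, arXiv:2608.09247.

\bibitem{CLY} P. Chen, J. Li and L. Yan, Poisson area and non-tangential maximal functions on manifolds with ends and applications, arXiv:2611.04177.

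\bibitem{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means, {\it J. Anal. Math.} {\bf 129} (2016), 219--283.

\bibitem{CSY} P. Chen, A. Sikora and L. Yan, Spectral multipliers via resolvent type estimates on non-homogeneous metric measure spaces, arXiv:1609.01871.

\bibitem{CouS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, {\it Proc. London Math. Soc.} {\bf 96} (2008), 507--544.

\bibitem{CowS} M. Cowling and A. Sikora, A spectral multiplier theorem for a sublaplacian on SU(2), {\it Math. Z.} {\bf 238} (2001), 1--36.

\bibitem{Da} E.B. Davies, $L^p$ spectral independence and $L^1$ analyticity, {\it J. London Math. Soc.} {\bf 52} (1995), 177--184.

\bibitem{DS} E.B. Davies and B. Simon, $L^p$ norms of non-critical Schr\"odinger semigroups, {\it J. Funct. Anal.} {\bf 102} (1991), 95--115.

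\bibitem{DM} X.T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, {\it Rev. Mat. Iberoamericana} {\bf 15} (1999), 233--265.

\bibitem{DOS} X.T. Duong, E.M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, {\it J. Funct. Anal.} {\bf 196} (2002), 443--485.

\bibitem{Fe} C. Fefferman, Inequalities for strongly singular convolution operators, {\it Acta Math.} {\bf 124} (1970), 9--36.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, {\it Ann. Inst. Fourier} {\bf 59} (2009), 1917--1997.

\bibitem{HS} A. Hassell and A. Sikora, Riesz transforms on a class of non-doubling manifolds, {\it Comm. Partial Differential Equations} {\bf 44} (2019), 1072--1099.

\bibitem{He} W. Hebisch, A multiplier theorem for Schr\"odinger operators, {\it Colloq. Math.} {\bf 60/61} (1990), 659--664.

\bibitem{Hor} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, {\it Acta Math.} {\bf 104} (1960), 93--140.

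\bibitem{KST} C.E. Kenig, R.J. Stanton and P.A. Tomas, Divergence of eigenfunction expansions, {\it J. Funct. Anal.} {\bf 46} (1982), 28--44.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, {\it Internat. Math. Res. Notices} (1998), no.~9, 463--487.

\bibitem{NIST} F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
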